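\documentclass{amsart}
\title{Finite Chevalley groups, loop groups and a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Loop}{\mathcal{L}}
\newcommand{\closure}{\overline{\mathbb{F}}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Coch}{\mathcal{C}}

\begin{document}

\begin{abstract}
Let $G$ be a connected compact Lie group and let $p\neq\ell$ be primes. Kameko proved that, for a suitable $b$ and every power $q$ of $p^b$, the classifying spaces of the finite Chevalley group $G(\mathbb{F}_q)$ and of the loop group $\Loop G$ have additively isomorphic mod $\ell$ cohomology. We give a short proof, in which the Frobenius map permutes a finite set of isomorphism classes of complexes of sheaves. The proof yields an isomorphism of rings.
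\end{abstract}

\maketitle

\section{Introduction}

Fix two different primes $p$, $\ell$ and a connected compact Lie group $G$. For a field $F$, let $G(F)$ be the discrete group of $F$-points of the split reductive group scheme over $\mathbb{Z}$ attached to $G$. Put $k=\mathbb{Z}/\ell$. Singular cochains $C^*(-)$ and singular cohomology $H^*(-)$ have coefficients in $k$. Products and mapping spaces carry the compactly generated topology, and fibrations are Serre fibrations.

Quillen's calculation of $H^*(BGL_n(\mathbb{F}_q))$ in \cite{quillen} begins by replacing the classifying space with a space of paths. For a self-map $f$ of a space $X$, the \emph{twisted loop space}
\[
\Loop_fX=\{\lambda\in X^I \mid \lambda(1)=f(\lambda(0))\},\qquad I=[0,1],
\]
is the pull-back of the end-point fibration $X^I\to X\times X$ along $(1\times f)\circ\Delta$, where $\Delta$ is the diagonal map of $X$. For $f=1$ it is the free loop space $\Loop X$, and $\Loop BG$ is a classifying space for the loop group $\Loop G$ \cite[Proposition 2.4]{atiyahBott}.

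Let $BG^\wedge$ be the geometric realization of the Bousfield--Kan $\mathbb{Z}/\ell$-completion of the nerve of $G(\closure)$. This is a CW complex, and by functoriality the field automorphism $x\mapsto x^p$ of $\closure$ induces a homeomorphism $\phi$ of it. The following extension of Quillen's first step is \cite[Theorem 1.4]{friedlanderMislin} combined with \cite[Theorem 12.2]{friedlander}; see also \cite[Section 1]{grodalLahtinen} for this formulation.

\begin{theorem}[Friedlander, Friedlander--Mislin]\label{Theorem:fm}
\ \\
{\rm (1)} The space $BG^\wedge$ is homotopy equivalent to the $\mathbb{Z}/\ell$-completion of $BG$.\\
{\rm (2)} For $q=p^m$, $m\geq 1$, the graded $k$-algebras $H^*(BG(\mathbb{F}_q))$ and $H^*(\Loop_{\phi^m}BG^\wedge)$ are isomorphic.
\end{theorem}

As $BG$ is simply connected, so is $BG^\wedge$, and the completion map $BG\to BG^\wedge$ and its loop map are mod $\ell$ cohomology equivalences \cite[Chapters II and VI]{bousfieldKan}. The same then holds for the induced map of free loop spaces. Thus
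\begin{equation}\label{completion}
\begin{gathered}
H^*(BG^\wedge)\cong H^*(BG),\qquad H^*(\Omega BG^\wedge)\cong H^*(G),\\
H^*(\Loop BG^\wedge)\cong H^*(\Loop BG).
\end{gathered}
\end{equation}

Tezuka \cite{tezuka} proposed that a congruence condition on $q$ makes the twisting invisible in cohomology.

\begin{conjecture}\label{Conjecture:tezuka}
Let $q$ be a power of $p$ with $q\equiv 1 \pmod \ell$, and with $q\equiv 1\pmod 4$ if $\ell=2$. Then the rings $H^*(BG(\mathbb{F}_q))$ and $H^*(\Loop BG)$ are isomorphic.
\end{conjecture}

Our purpose is to give a short proof of the following theorem. With graded $k$-modules in place of graded $k$-algebras, it is the main theorem of Kameko's paper \cite{kameko}.

\begin{theorem}\label{Theorem:main}
There is an integer $b\geq 1$ such that
\[
H^*(BG(\mathbb{F}_q))\cong H^*(\Loop BG)
\]
as graded $k$-algebras whenever $q=p^{ab}$ with $a\geq 1$.
\end{theorem}

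We know of two earlier proofs of the additive statement, and both start from Theorem~\ref{Theorem:fm}. Kameko embeds the Leray--Serre spectral sequences of the twisted and the free loop space in a third spectral sequence and shows that their images agree. This needs a study of the Lang map along a tower of finite fields and a proof of injectivity on every page. For semisimple $G$, Grodal and Lahtinen \cite{grodalLahtinen} make $H^*(BG(\mathbb{F}_q))$ a module over the string topology algebra of $BG$. They show that this module is free of rank one if a certain fundamental class is non-zero, and that the class is non-zero when $q$ is $\ell$-adically close to $1$.

\begin{remark}
Those two methods compare the cup products only on associated graded rings. Ring isomorphisms are known for particular groups, see for example \cite{kaji, kamekoSpin}, but we have not found the multiplicative form of Theorem~\ref{Theorem:main} for general $G$ in the literature. It proves Conjecture~\ref{Conjecture:tezuka} for the powers of $p^b$. We make no claim about other values of $q$.
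\end{remark}

Our argument compares no spectral sequences. Let $X=BG^\wedge$. The cochains of the fibration $X^I\to X\times X$ form a complex of sheaves on $X\times X$ with a product. Because $k$ is finite, there are up to isomorphism only finitely many such objects with the same cohomology sheaves. A power of $1\times\phi$ therefore fixes all of them, and restricting to the diagonal gives the theorem.

The idea that $1\times\phi$ has finite order on a finite invariant comes from \cite[Lemma 2.2]{kameko}, where the invariant is the cohomology of a homotopy fibre. Fibrewise methods, in the form of parametrized spectra, are applied to this problem in \cite{grodalLahtinen}. Our count is the usual induction over a Postnikov tower, and its conclusion parallels the familiar fact that a constructible complex with finite coefficients on a variety over $\closure$ is fixed by a power of Frobenius. A related local constancy in $q$, for categories of unipotent representations, is proved by Eteve \cite{eteve}.

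Section~\ref{sec2} contains the count and the definition of $b$. Section~\ref{sec3} deduces Theorem~\ref{Theorem:main}, using standard properties of the sheaf of cochains of a fibration. These are stated as Lemma~\ref{Lemma:cochains} and, for completeness, verified in Section~\ref{sec4}.

\section{The integer $b$}\label{sec2}

For a CW complex $B$, let $D(B)$ be the bounded below derived category of sheaves of $k$-vector spaces on $B$; see \cite[Chapters I and II]{kashiwaraSchapira}. Tensor products and inverse images $g^*$ are exact, so they are computed on any representing complexes, and they commute with each other. For a vector space $W$, we write $W[-i]$ for the constant sheaf $W$ placed in degree $i$. Sheaf cohomology and singular cohomology agree on $B$, so in $D(B)$ we have
\begin{equation}\label{ext}
\Hom(k[-i],k[-j])\cong H^{i-j}(B).
\end{equation}

By a \emph{multiplicative complex} on $B$ we mean an object $K$ of $D(B)$ together with a morphism $\mu:K\otimes K\to K$ in $D(B)$. No axioms are imposed on $\mu$. An isomorphism of multiplicative complexes is an isomorphism in $D(B)$ that commutes with these morphisms.

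Let $V$ be a graded $k$-vector space of finite total dimension. We say that $K$ has \emph{type} $V$ if, for every $i$, its cohomology sheaf $\mathcal{H}^i(K)$ is isomorphic to the constant sheaf $V^i$. Let $S(B,V)$ be the set of isomorphism classes of multiplicative complexes of type $V$ on $B$.

\begin{lemma}\label{Lemma:finite}
If $H^i(B)$ is finite for every $i$, then $S(B,V)$ is finite.
\end{lemma}

\begin{proof}
An object of type $0$ is zero. If $K$ has type $V\neq 0$ and $t$ is the top degree of $V$, truncation gives a distinguished triangle
\[
K'\longrightarrow K\longrightarrow V^t[-t]\stackrel{\delta}{\longrightarrow}K'[1]
\]
in which $K'=\tau_{<t}K$ has type $V^{<t}$. Apply the exact $\Hom$ sequences of these triangles in each variable. By \eqref{ext} and induction, objects $K$, $L$ of types $V$, $W$ satisfy
\begin{equation}\label{bound}
\dim\Hom(K,L)\leq\sum_{i,j}\dim V^i\cdot\dim W^j\cdot\dim H^{i-j}(B)<\infty.
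\end{equation}
As $k$ is finite, $\Hom(K,L)$ is a finite set.

The object $K$ is determined up to isomorphism by $K'$ and $\delta$. By induction on $\dim V$ there are finitely many isomorphism classes of $K'$, and by \eqref{bound} each $K'$ admits finitely many $\delta$. So there are finitely many isomorphism classes of objects $K$ of type $V$. By the K\"unneth formula $K\otimes K$ has type $V\otimes V$, so by \eqref{bound} each $K$ admits finitely many $\mu$.
\end{proof}

By \eqref{completion}, the lemma applies to $B=BG^\wedge\times BG^\wedge$ and $V=H^*(G)$. Choose an integer $N\geq |S(B,V)|$ and put
\[
b=N!.
\]

\begin{remark}
As in \cite{kameko}, one can make $b$ explicit and independent of $p$. Let $n=\dim H^*(G)$, and let $h$ be the maximum of $\dim H^i(BG\times BG)$ for $i\leq 2\dim G+1$. By \eqref{bound}, there are at most $\ell^{nh\dim V^t}$ choices of $\delta$ in degree $t$ and at most $\ell^{n^3h}$ choices of $\mu$. Hence $N=\ell^{(n^2+n^3)h}$ will do. This value is very crude.
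\end{remark}

\section{Proof of Theorem~\ref{Theorem:main}}\label{sec3}

The hypercohomology $H^i(B;K)=\Hom(k[-i],K)$ of a multiplicative complex has the product $xy=\mu\circ(x\otimes y)$, where we identify $k[-i]\otimes k[-j]$ with $k[-i-j]$. Isomorphisms of multiplicative complexes preserve this product.

For a fibration $\xi:E\to B$, let $\Coch(E)$ be the complex of sheaves on $B$ associated with the presheaf
\[
U\longmapsto C^*(\xi^{-1}(U)).
\]
The cup product of cochains makes it a multiplicative complex.

\begin{lemma}\label{Lemma:cochains}
Let $\xi:E\to B$ be a fibration over a CW complex.
\begin{itemize}
\item[{\rm (1)}] If $B$ is simply connected and $F$ is a fibre of $\xi$, then $\mathcal{H}^i(\Coch(E))$ is isomorphic to the constant sheaf $H^i(F)$.
\item[{\rm (2)}] For a continuous map $g:B'\to B$ of CW complexes, the multiplicative complexes $g^*\Coch(E)$ and $\Coch(g^*E)$ are isomorphic.
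\item[{\rm (3)}] There is an isomorphism of graded $k$-algebras $H^*(E)\cong H^*(B;\Coch(E))$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Let $X=BG^\wedge$, and let $K=\Coch(X^I)$ be the multiplicative complex of the end-point fibration $X^I\to X\times X$. The base is simply connected and the fibre is $\Omega X$. By Lemma~\ref{Lemma:cochains} (1) and \eqref{completion}, $K$ represents an element of $S=S(X\times X,H^*(G))$.

Inverse image under the homeomorphism $1\times\phi$ is a permutation of $S$. Since $|S|\leq N$, its order divides $b=N!$. Thus, for $f=\phi^{ab}$, we have $(1\times f)^*K\cong K$ as multiplicative complexes. Lemma~\ref{Lemma:cochains} (2) now gives isomorphisms of multiplicative complexes on $X$,
\[
\Coch(\Loop_fX)\cong\Delta^*(1\times f)^*K\cong\Delta^*K\cong\Coch(\Loop X).
\]
By Theorem~\ref{Theorem:fm} (2), Lemma~\ref{Lemma:cochains} (3) and \eqref{completion}, we obtain, for $q=p^{ab}$, isomorphisms of graded $k$-algebras
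\[
H^*(BG(\mathbb{F}_q))\cong H^*(\Loop_fX)\cong H^*(\Loop X)\cong H^*(\Loop BG).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{Lemma:cochains}}\label{sec4}

This is the textbook comparison of singular and sheaf cohomology \cite[Section III.1]{bredon}, carried out over $B$. We use that a CW complex is paracompact and has a basis of contractible open sets; for the latter see \cite[Proposition A.4]{hatcher}.

\begin{proof}[Proof of {\rm (1)}]
The sheaf $\mathcal{H}^i(\Coch(E))$ is associated with $U\mapsto H^i(\xi^{-1}(U))$. If $U$ is a contractible open set and $x\in U$, the inclusion $\xi^{-1}(x)\to\xi^{-1}(U)$ is a weak homotopy equivalence. Hence, for any $B$, this sheaf is locally constant, and restriction to the fibre identifies its stalk at $x$ with $H^i(\xi^{-1}(x))$. On a simply connected CW complex, locally constant sheaves are constant.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
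Pulling back cochains along $g^*E\to E$ gives a chain map $\Coch(E)\to g_*\Coch(g^*E)$ that preserves cup products. Its adjoint $g^*\Coch(E)\to\Coch(g^*E)$ preserves them too. By the description of stalks above, the adjoint induces on cohomology stalks at $x\in B'$ the map given by the identification of the fibre of $g^*E$ over $x$ with $\xi^{-1}(g(x))$. So it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of {\rm (3)}]
Consider the natural maps
\[
H^*(E)\longrightarrow H^*(\Gamma(B,\Coch(E)))\longrightarrow H^*(B;\Coch(E)).
\]
The composite sends the class of a cocycle $c\in C^i(E)$ to the morphism $k[-i]\to\Coch(E)$ given by $1\mapsto c$, so it preserves products. We check that both maps are bijective.

The sheaf of all $k$-valued functions on $B$ acts on each $\Coch^i(E)$, by pulling a function back to a $0$-cochain and taking the cup product. This sheaf of rings is soft, so its modules are soft and therefore acyclic \cite[Section II.9]{bredon}. Hence the second map is bijective.

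For the first map, we use \cite[Theorem I.6.2]{bredon}: if $P$ is a presheaf on a paracompact Hausdorff space $B$ such that every compatible family of sections over an open cover of $B$ comes from an element of $P(B)$, then $P(B)$ maps onto the global sections of the associated sheaf. Compatible cochains on the sets $\xi^{-1}(U)$ do glue, by assigning the value $0$ to the simplices that lie in none of these sets. So $C^*(E)\to\Gamma(B,\Coch(E))$ is onto. Its kernel is the directed union, over the open covers $\mathcal{U}$ of $B$, of the complexes of cochains that vanish on $\xi^{-1}(U)$ for all $U\in\mathcal{U}$. Each of these complexes is acyclic by the theorem on small simplices \cite[Proposition 2.21]{hatcher}. Hence the kernel is acyclic, and the first map is bijective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atiyahBott}
M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

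\bibitem{bousfieldKan}
A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{bredon}
G. E. Bredon, \emph{Sheaf theory}, second edition, Graduate Texts in Math. 170, Springer, 1997.

\bibitem{eteve}
A. Eteve, \emph{Generic unipotent representations of finite reductive groups}, arXiv:2611.16014.

\bibitem{friedlander}
E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies 104, Princeton University Press, 1982.

\bibitem{friedlanderMislin}
E. M. Friedlander and G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. \textbf{59} (1984), 347--361.

\bibitem{grodalLahtinen}
J. Grodal and A. Lahtinen, \emph{String topology of finite groups of Lie type}, arXiv:2003.07852.

\bibitem{hatcher}
A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

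\bibitem{kaji}
S. Kaji, \emph{Mod 2 cohomology of 2-local finite groups of low rank}, arXiv:0710.5926.

\bibitem{kameko}
M. Kameko, \emph{Finite Chevalley groups and loop groups}, arXiv:0810.1678.

\bibitem{kamekoSpin}
M. Kameko, \emph{Cohomology of classifying spaces of loop groups and finite Chevalley groups associated with spin groups}, arXiv:1402.4594.

\bibitem{kashiwaraSchapira}
M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{quillen}
D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem{tezuka}
M. Tezuka, \emph{On the cohomology of finite Chevalley groups and free loop spaces of classifying spaces}, RIMS K\^oky\^uroku \textbf{1057} (1998).

\end{thebibliography}

\end{document}
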